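\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{A short proof of coercivity for slow travelling waves\\
of the Gross--Pitaevskii equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

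\begin{abstract}
We give a short proof of the coercivity theorem of Chiron and Pacherie for the
two-vortex travelling waves of the planar Gross--Pitaevskii equation. A
perturbation is split into an $H^1$ function and a phase, linked by a gauge
condition. In these variables the quadratic form is a squared norm minus a term
that is compact near each vortex, and one weak limit gives coercivity under four
orthogonality conditions. The Pohozaev identity then removes the fourth
condition. The resulting constant has the optimal order $c^2$ in the speed $c$,
in place of $c^{2+\beta}$.
\end{abstract}

\section{Introduction and statement of the results}

The Gross--Pitaevskii equation in the plane,
\[ i\partial_t\mathfrak u+\Delta\mathfrak u+(1-|\mathfrak u|^2)\mathfrak u=0,
   \qquad |\mathfrak u|\to1 \text{ at infinity}, \]
is the Hamiltonian flow of the energy
$E(U)=\frac12\int|\nabla U|^2+\frac14\int(1-|U|^2)^2$. Among its stationary
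solutions are the smooth vortices $V_{\pm1}=\rho(r)e^{\pm i\theta}$, where
\begin{equation}\label{profile}
 \rho''+\frac{\rho'}{r}-\frac{\rho}{r^2}+(1-\rho^2)\rho=0,\qquad \rho(0)=0 .
\end{equation}
By \cite{CEQ,HH}, $\rho'>0$ on $[0,\infty)$, and $1-\rho=O(r^{-2})$,
$\rho'=O(r^{-3})$ at infinity. A travelling wave of speed $c$ is a solution
$U(x_1,x_2+ct)$. Its profile satisfies
\begin{equation}\label{TW}
 -ic\,\partial_2U-\Delta U-(1-|U|^2)U=0 .
\end{equation}

Throughout, $\ps{z}{z'}:=\re(z\overline{z'})$ is the \emph{pointwise} scalar
product, and $X.Y:=X_1Y_1+X_2Y_2$. Thus $\ps{\nabla f}{g}$ is a real vector field,
while $\ps{\nabla f}{\nabla g}:=\sum_j\ps{\partial_jf}{\partial_jg}$. We write
$\check f(x):=f(-x_1,x_2)$. We fix a real $\chi\in C_c^\infty(\R^2)$ equal to $1$
on $B(0,1)$ and set $\chi_n:=\chi(\cdot/n)$. Since $(1+|x|)|\nabla\chi_n|$ is
uniformly bounded and vanishes on $B(0,n)$, every $F\in W^{1,1}_\loc$ with
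$F/(1+|x|)\in L^1$ satisfies
\begin{equation}\label{flux}
 \int\chi_n\dv F\to0\quad\text{and}\quad\int\chi_n^2\dv F\to0
 \qquad\text{as } n\to\infty .
\end{equation}

\subsection{The branch of slow travelling waves}

Let $W_d:=V_1(\cdot-d\vec e_1)\,V_{-1}(\cdot+d\vec e_1)$. The waves under study
are defined by the following existence theorem.

\begin{theorem}[Chiron and Pacherie \cite{CP1}]\label{branch}
For small $c>0$ there are $d_c=(1+o(1))/c$ and a smooth solution $Q_c$ of
\eqref{TW} of finite energy, such that $c\mapsto Q_c$ is $C^1$ with values in
$W^{1,\infty}$,
\begin{equation}\label{sym}
 Q_c(x_1,x_2)=Q_c(-x_1,x_2)=\overline{Q_c(x_1,-x_2)},
\end{equation}
and, as $c\to0$,
\begin{equation}\label{close}
 \|Q_c-W_{d_c}\|_{W^{1,\infty}}+\|\nabla(Q_c-W_{d_c})\|_{L^2}
 +\big\|c^2\partial_cQ_c+(\partial_dW_d)_{|d=d_c}\big\|_{L^\infty}\to0 .
\end{equation}
\end{theorem}

This is contained in the cases $p=3$ and $p=\infty$ of \cite[Theorem 1.1]{CP1};
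the symmetries are imposed in the construction. Like every subsonic travelling
wave of finite energy, $Q_c$ obeys Gravejat's decay estimate \cite{Gr}:
\begin{equation}\label{decay}
 |\nabla Q_c(x)|\leqslant C(c)\,(1+|x|)^{-2}.
\end{equation}
We shall see in Lemma \ref{limits} that $Q_c$ vanishes only at two points
$\pm p_c$, with $p_c=\tilde d_c\vec e_1$.

\subsection{The coercivity result}

For a solution $U$ of \eqref{TW}, the linearized operator and its energy density
are
\begin{align*}
 L_U\varphi&:=-\Delta\varphi-ic\,\partial_2\varphi-(1-|U|^2)\varphi
   +2\ps U\varphi U,\\
 e_U(\varphi)&:=|\nabla\varphi|^2-c\ps{i\partial_2\varphi}{\varphi}
   -(1-|U|^2)|\varphi|^2+2\ps U\varphi^2 .
\end{align*}
For $\varphi\in H^1(\R^2,\CC)$ we set $B_U(\varphi):=\int e_U(\varphi)$. In
\cite{CP2}, the form $B_{Q_c}$ is extended to the energy space
\[ H_{Q_c}:=\Big\{\varphi\in H^1_\loc:\ \int|\nabla\varphi|^2
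   +\big|1-|Q_c|^2\big|\,|\varphi|^2+\ps{Q_c}{\varphi}^2<\infty\Big\} \]
as follows. Write $\varphi=Q_c\psi$, and let $\eta$ be a smooth cutoff that
vanishes on the discs $B(\pm p_c,1)$ and equals $1$ outside the discs
$B(\pm p_c,2)$. Then
\begin{equation}\label{defB}
 B_{Q_c}(\varphi):=\lim_{n\to\infty}\int\chi_n\Big(e_{Q_c}(\varphi)
 +c\,\partial_2\big(\eta|Q_c|^2\re\psi\,\im\psi\big)\Big).
\end{equation}
Expanding the derivative gives exactly the integrand of \cite[(1.3)]{CP2}. That
integrand is shown there to be in $L^1$. We do not use this fact: the existence
of the limit is part of Lemma \ref{density} below. Coercivity is measured by the
seminorm
\[ \|\varphi\|_\cC^2:=\int|Q_c|^4\big(|\nabla\psi|^2+(\re\psi)^2\big). \]

The orthogonality conditions involve the two translations, the change of speed
and the rotation:
\[ Z_1:=\partial_1Q_c,\qquad Z_2:=\partial_2Q_c,\qquad Z_3:=c^2\partial_cQ_c,
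   \qquad Z_4:=c\,(x_2\partial_1Q_c-x_1\partial_2Q_c). \]
In the notation of \cite{CP2}, $Z_4=c\,\partial_{c^\perp}Q_c$. Fix $R>0$. On each
disc $B(\pm p_c,R)$, let $\psi^{\neq0}$ be $\psi$ minus its average over the
circles centred at $\pm p_c$, and put
\[ \ell_k(\varphi):=\int_{B(p_c,R)\cup B(-p_c,R)}\ps{Z_k}{Q_c\psi^{\neq0}},
   \qquad k=1,\dots,4 . \]

\begin{theorem}\label{main}
For every $R>0$ there exist $c_0,\kappa>0$ with the following property. Let
$0<c<c_0$ and let $\varphi\in H_{Q_c}$ satisfy
$\ell_1(\varphi)=\ell_2(\varphi)=\ell_3(\varphi)=0$. Then
\[ B_{Q_c}(\varphi)\geqslant\kappa\,c^2\,\|\varphi\|_\cC^2 . \]
If in addition $\ell_4(\varphi)=0$, then
\[ B_{Q_c}(\varphi)\geqslant\kappa\,\|\varphi\|_\cC^2 . \]
\end{theorem}

This contains the main theorem of Chiron and Pacherie \cite[Theorem 1.5]{CP2},
which is stated for one particular $R$ and has $K(\beta)c^{2+\beta}$, for small
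$\beta>0$, in place of $\kappa c^2$. The order $c^2$ cannot be improved (Remark
\ref{sharp}). Their theorem underlies the nondegeneracy and spectral stability of
$Q_c$ in \cite{CP2}, and the coercivity theory of \cite{CP2} is used for the
uniqueness of minimizers at large momentum in \cite{CP3}.

The only earlier proof we know is that of \cite{CP2}. It starts from the
inequality of del Pino, Felmer and Kowalczyk \cite{DFK} for one vortex. That
inequality is localized to a disc, transferred to $Q_c$, freed of its condition
on the phase, and joined to an exterior estimate. The orthogonality conditions
are then exchanged, which requires weighted estimates on the $Z_k$ and
asymptotics of $B_{Q_c}(Z_k)$.

\subsection{Plan of the proof}

We write $\varphi=w+ihQ_c$ with $h$ real, and we choose the decomposition for
which $-\Delta h=\ps{iQ_c}{w}$. Up to a relative error $O(c)$, the form then reads
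\[ \int\big(|\nabla w|^2+2|w|^2+|\nabla h|^2\big)
  -\int\Big((1-|Q_c|^2)\big(3|w|^2+|\nabla h|^2\big)
  +4\nabla h.\ps{i\nabla Q_c}{w}\Big). \]
This expression has no cutoff and no singular coefficient, and it sees the phase
only through $\nabla h$. The second integral is small away from the vortices and
compact near them, so one can pass to the limit $c\to0$ directly.

Section \ref{s2} collects what we need on $Q_c$ and the $Z_k$. Section \ref{s3}
derives the expression above, Section \ref{s4} treats one vortex, and Section
\ref{s5} proves Theorem \ref{main}. Apart from textbook analysis, we use only the
stated properties of $\rho$, Theorem \ref{branch} and \eqref{decay}. No result of
\cite{CP2} or \cite{DFK} is assumed.

Several ideas are borrowed. The splitting of $\varphi$ is a linear version of
G\'erard's decomposition $e^{ih}+w$ of maps of finite energy \cite{Ge}, which is
also used in \cite{GPS}. The gauge condition is the one used for magnetic vortices
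by Stuart \cite{St} and by Gustafson and Sigal \cite{GS}, with $-\nabla h$ in the
role of the perturbation of the vector potential. Section \ref{s4} is the
classical Fourier argument of \cite{Mi,OS,DFK}. Proving coercivity by compactness
is standard; see \cite[Lemma 8.1]{DJMW} for a recent instance with one vortex.
The reduction to one vortex, and the use of $Z_4$ as a small positive direction,
come from \cite{CP2}. For the Pohozaev identity of travelling waves, see
\cite{BS,CP3}.

From now on $R$ is fixed, $D:=B(0,R)$, $V:=V_1$, and $c$ is small. The letter $K$
denotes positive constants that depend at most on $R$.

\section{Properties of the branch}\label{s2}

\subsection{Zeros and limits}

Set $M_c:=\frac12\int(1-|Q_c|^2)^2$ and
$(Y_1,Y_2,Y_3,Y_4):=(\partial_1V,\partial_2V,\partial_1V,-\partial_2V)$. We note
that
\begin{equation}\label{dV}
 \frac{\partial_1V}{V}=u\cos\theta-iv\sin\theta,\qquad
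 \frac{\partial_2V}{V}=u\sin\theta+iv\cos\theta,\qquad\text{where }
 u:=\frac{\rho'}{\rho},\quad v:=\frac1r .
\end{equation}

\begin{lemma}\label{limits}
The function $Q_c$ has exactly two zeros $\pm p_c=\pm\tilde d_c\vec e_1$. As
$c\to0$:
\begin{enumerate}
\item[(i)] $Q_c(p_c+\cdot)\to V$ in $C^1_\loc$, and $Z_k(p_c+\cdot)\to Y_k$
locally uniformly;
\item[(ii)] $\big|1-|Q_c|^2\big|+|\nabla Q_c|\leqslant K(1+|x-p_c|)^{-1}+o(1)$,
uniformly on $\{x_1\geqslant0\}$;
\item[(iii)] $M_c\geqslant1/K$ and $\|\nabla Q_c\|_{L^2}^2\leqslant K\ln(1/c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_\pm:=|x\mp d_c\vec e_1|$. On $\{x_1\geqslant0\}$ we have
$r_-\geqslant\max(d_c,r_+)$. Also $V_{-1}(2d_c\vec e_1+\cdot)\to1$ in $C^1_\loc$,
and $cd_c\to1$. Hence \eqref{close} gives (i) and (ii) with $d_c\vec e_1$ in place
of $p_c$. It also gives $|Q_c|=\rho(r_+)+o(1)$ uniformly on $\{x_1\geqslant0\}$,
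so all zeros in this half-plane are at distance $o(1)$ from $d_c\vec e_1$. As the
differential of $V$ at $0$ is invertible, the $C^1$ convergence shows that there
is exactly one such zero $p_c$. By \eqref{sym} it lies on the $x_1$-axis, and the
only other zero is $-p_c$. This proves (i) and (ii), and (i) bounds $M_c$ from
below.

The gradient of the phase of $W_{d_c}$ has modulus $2d_c/(r_+r_-)$, so
\[ |\nabla W_{d_c}|\leqslant\rho'(r_+)+\rho'(r_-)+\frac{Kd_c}{(1+r_+)(1+r_-)} . \]
Thus $\int|\nabla W_{d_c}|^2\leqslant K\ln d_c$, and \eqref{close} completes the
proof of (iii).
\end{proof}

\subsection{The orthogonality conditions}

Let $m_k(\varphi)$ be the part of the integral $\ell_k(\varphi)$ over $B(p_c,R)$.
By \eqref{sym}, $Z_2$ and $Z_3$ are even in $x_1$, while $Z_1$ and $Z_4$ are odd.
Therefore
\begin{equation}\label{parity}
 \ell_k(\varphi)=m_k(\varphi+\check\varphi)\quad(k=2,3),\qquad
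 \ell_k(\varphi)=m_k(\varphi-\check\varphi)\quad(k=1,4).
\end{equation}

\begin{lemma}\label{orth}
We have $m_k(iQ_c)=0$ and, as $c\to0$, uniformly in $\varphi$,
\begin{equation}\label{mk}
 m_k(\varphi)=\int_D\ps{Y_k}{\varphi(p_c+\cdot)}
 +o(1)\,\|\varphi(p_c+\cdot)\|_{L^2(D)} .
\end{equation}
Moreover $\ell_k(Z_4)=0$ for $k=1,2,3$, and
$\ell_4(Z_4)\to2\int_D|\partial_2V|^2>0$.
\end{lemma}

\begin{proof}
If $\varphi=iQ_c$, then $\psi^{\neq0}=0$. Let $A$ be the angular average, a
contraction of $L^2(D)$, and let $g_c(y):=Q_c(p_c+y)/|y|$. After translation, the
map $\varphi\mapsto Q_c\psi^{\neq0}$ is
\[ \Pi_cf:=f-g_c\,A(f/g_c). \]
Since $Q_c(p_c)=V(0)=0$, Lemma \ref{limits}(i) shows that $g_c\to g_0:=V/|y|$
uniformly on $D$, where $|g_0|$ is bounded above and below. So $\Pi_c\to\Pi_0$ in
operator norm on $L^2(D)$. By \eqref{dV}, $A(\overline{g_0}\,Y_k)=0$, whence
$\int_D\ps{Y_k}{\Pi_0f}=\int_D\ps{Y_k}{f}$. This gives \eqref{mk} and the limit of
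$\ell_4(Z_4)$.

Next, $\ell_2(Z_4)=\ell_3(Z_4)=0$ by \eqref{parity}. Finally, the isometry
$f\mapsto\overline{f(x_1,-x_2)}$ commutes with $\Pi_c$, fixes $Z_1$ and changes
the sign of $Z_4$. Hence $\ell_1(Z_4)=2m_1(Z_4)=0$.
\end{proof}

\subsection{The rotation direction}

\begin{lemma}\label{rot}
We have $L_{Q_c}Z_4=-ic^2\partial_1Q_c$ and, at fixed $c$,
\[ \lim_{n\to\infty}\int\ps{L_{Q_c}Z_4}{\chi_nZ_4}
  =\lim_{n\to\infty}B_{Q_c}(\chi_nZ_4)=c^2M_c . \]
\end{lemma}

\begin{proof}
Write $Q=Q_c$. The first identity follows by applying
$x_2\partial_1-x_1\partial_2$ to \eqref{TW}. Using it, and then \eqref{TW}, we find
\begin{align*}
 c^{-2}\ps{L_QZ_4}{Z_4}
 &=c\,x_1\ps{i\partial_1Q}{\partial_2Q}
  =\ps{-ic\,\partial_2Q}{x.\nabla Q}\\
 &=\ps{\Delta Q+(1-|Q|^2)Q}{x.\nabla Q}
  =\tfrac12(1-|Q|^2)^2+\dv F,
\end{align*}
where
$F=\ps{\nabla Q}{x.\nabla Q}-\big(\frac12|\nabla Q|^2+\frac14(1-|Q|^2)^2\big)x$.
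As $E(Q)<\infty$, \eqref{flux} applies to $F$ and gives the first limit. It gives
the second as well, because an integration by parts yields
\[ B_Q(\chi_nZ_4)=\int\chi_n^2\ps{L_QZ_4}{Z_4}+\int|\nabla\chi_n|^2|Z_4|^2, \]
and the last term is at most $K\int_{|x|\geqslant n}|\nabla Q|^2$.
\end{proof}

\section{A new expression of the quadratic form}\label{s3}

In this section $U$ is either $Q_c$, or $V$ with $c=0$. In both cases
$|U|+|\nabla U|\leqslant K$.

\subsection{Separating the phase}

Let $\cX$ be the space of pairs $(w,h)$ with $w\in H^1(\R^2,\CC)$,
$h\in H^1_\loc(\R^2,\R)$ and $\nabla h\in L^2$. It carries the squared seminorm
\[ N(w,h):=\int|\nabla w|^2+2|w|^2+|\nabla h|^2 . \]
Pairs of functions in $C_c^\infty(\R^2)$ are dense in $\cX$: a gradient field in
$L^2$ that is orthogonal to the gradients of all test functions is harmonic, hence
zero. Pairs in $C_c^\infty(\R^2\setminus\{0\})$ are dense too, because a point has
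zero $H^1$ capacity. We define a quadratic form, continuous on $\cX$, by
$\cB_U(w,h):=\int b_U(w,h)$, where
\[ b_U(w,h):=e_U(w)+|U|^2|\nabla h|^2
  +2\nabla h.\big(\ps{iU}{\nabla w}-\ps{i\nabla U}{w}\big)
  +2c\,\partial_2h\,\ps Uw . \]
It is linked to $B_U$ by the pointwise identity
\begin{equation}\label{ident}
 e_U(w+ihU)+c\,\partial_2\big(h\ps Uw\big)
 =b_U(w,h)+\dv\big(h^2\ps{\nabla U}{U}+2h\ps{i\nabla U}{w}\big).
\end{equation}
Indeed, the left-hand side expands to
\begin{align*}
 e_U(w)&+|U|^2|\nabla h|^2+\nabla(h^2).\ps{\nabla U}{U}
  +h^2\Big[|\nabla U|^2-\ps{ic\,\partial_2U+(1-|U|^2)U}{U}\Big]\\
 &+2\nabla h.\ps{iU}{\nabla w}+2c\,\partial_2h\,\ps Uw
  +2h\Big[\ps{i\nabla U}{\nabla w}+\ps{c\,\partial_2U-i(1-|U|^2)U}{w}\Big],
\end{align*}
and by \eqref{TW} the two brackets equal $\dv\ps{\nabla U}{U}$ and
$\dv\ps{i\nabla U}{w}$. In particular,
\begin{equation}\label{BB}
 B_U(w+ihU)=\cB_U(w,h)\qquad\text{if }w,h\in H^1 .
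\end{equation}

\subsection{Reduction to test functions}

For $(w,h)\in\cX$ and $\varphi=Q_c\psi=w+ihQ_c$, we have
\begin{equation}\label{cont}
 \|\varphi\|_\cC^2+\sum_{k=1}^4\ell_k(\varphi)^2\leqslant K\,N(w,h).
\end{equation}
For the first term, use $|Q_c|^2\re\psi=\ps{Q_c}{w}$ and
$Q_c^2\nabla\psi=Q_c\nabla w-w\nabla Q_c+iQ_c^2\nabla h$. For the others, Lemma
\ref{orth} allows us to subtract from $h$ its mean on each of the two discs, and
we then apply \eqref{parity}, \eqref{mk} and Poincar\'e's inequality.

\begin{lemma}\label{density}
For $\varphi\in H_{Q_c}$, the limit \eqref{defB} exists. Furthermore, there is a
sequence in $C_c^\infty(\R^2,\CC)$ along which $B_{Q_c}$, $\|\cdot\|_\cC$ and the
$\ell_k$ converge to their values at $\varphi$.
\end{lemma}

\begin{proof}
Put $h:=\eta\im\psi$ and $w:=\varphi-ihQ_c=(1-\eta)\varphi+\eta\,Q_c\re\psi$.
Since $\nabla\varphi\in L^2$, the Cauchy--Schwarz inequality along rays shows that
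the mean of $|\varphi|^2$ on $\{|x|=r\}$ is $O(\ln r)$ as $r\to\infty$. Thus
$\int|\varphi|^2(1+|x|)^{-3}<\infty$. On the support of $\eta$, $|Q_c|$ is bounded
below, so $\re\psi$ and, by \eqref{decay}, $\nabla\psi$ are square integrable
there. Hence $(w,h)\in\cX$.

As $h\ps{Q_c}{w}=\eta|Q_c|^2\re\psi\,\im\psi$, the integrand of \eqref{defB} is
$\chi_n$ times the left-hand side of \eqref{ident}. By \eqref{decay}, the field
under the divergence is bounded by $C(c)(1+|x|)^{-2}(|\varphi|^2+|w|^2)$, so
\eqref{flux} applies. Therefore the limit exists and equals $\cB_{Q_c}(w,h)$. It
remains to approximate $(w,h)$ in $\cX$ by pairs of test functions and to use
\eqref{BB} and \eqref{cont}.
\end{proof}

\subsection{Fixing the gauge}

We say that $(w,h)\in\cX$ is \emph{gauged} (for $U$) if
\begin{equation}\label{gauge}
 -\Delta h=\ps{iU}{w}
\end{equation}
in the sense of distributions.

\begin{lemma}\label{gaugelemma}
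\begin{enumerate}
\item[(i)] Every $\varphi\in H^1$ equals $w+ihU$ for a unique gauged pair with
$w,h\in H^1$.
\item[(ii)] Every gauged pair $(w,h)\in\cX$ satisfies
\[ \Big|\cB_U(w,h)-N(w,h)+\int P_U(w,h)\Big|\leqslant Kc\,N(w,h), \]
where
$P_U(w,h):=(1-|U|^2)\big(3|w|^2+|\nabla h|^2\big)+4\nabla h.\ps{i\nabla U}{w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $w=\varphi-ihU$, condition \eqref{gauge} reads
$(-\Delta+|U|^2)h=\ps{iU}{\varphi}$. Since $|U|\geqslant1/2$ outside a ball, this
operator is coercive on $H^1$, and (i) follows from the Lax--Milgram theorem.

For (ii), test \eqref{gauge} against $\ps{iU}{w}\in H^1$. This gives
\[ \int\nabla h.\ps{iU}{\nabla w}
  =\int\ps{iU}{w}^2-\int\nabla h.\ps{i\nabla U}{w}. \]
Insert this in $\cB_U$ and use $\ps Uw^2+\ps{iU}{w}^2=|U|^2|w|^2$. The result is
\[ \cB_U(w,h)=N(w,h)-\int P_U(w,h)
  +c\int\big(2\,\partial_2h\,\ps Uw-\ps{i\partial_2w}{w}\big). \qedhere \]
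\end{proof}

For $\varphi\in H^1$ we set $\|\varphi\|_*^2:=N(w,h)$, where $(w,h)$ is given by
(i) with $U=Q_c$. By \eqref{cont}, $\|\varphi\|_\cC\leqslant K\|\varphi\|_*$.

\section{The quadratic form around one vortex}\label{s4}

\begin{proposition}\label{vortex}
For all $(w,h)\in\cX$ we have $\cB_V(w,h)\geqslant0$. If equality holds, then
$w+ihV$ belongs to $\operatorname{Span}_\R(\partial_1V,\partial_2V,iV)$.
\end{proposition}

\begin{proof}
Write $w+ihV=V(a+ib)$ with $a,b$ real, and expand
\[ a=a_0(r)+\sum_{n\geqslant1}\re\big(a_n(r)e^{in\theta}\big),\qquad
   b=b_0(r)+\sum_{n\geqslant1}\re\big(ib_n(r)e^{in\theta}\big). \]
Suppose first that $w,h\in C_c^\infty(\R^2\setminus\{0\})$. Using \eqref{BB} and
$e_V(aV)=e_V(iaV)+2\rho^4a^2$, we get
\[ \cB_V(w,h)=\cB_V(aV,b)
 =\int\rho^2\Big(|\nabla a|^2+|\nabla b|^2+2\rho^2a^2
   +\frac{4a\,\partial_\theta b}{r^2}\Big)
 =2\pi q_0+\pi\sum_{n\geqslant1}q_n, \]
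where, with $d\mu:=\rho^2r\,dr$ on $(0,\infty)$,
\[ q_n:=\int\Big(|a_n'|^2+|b_n'|^2+2\rho^2|a_n|^2
  +\frac{n^2(|a_n|^2+|b_n|^2)-4n\ps{a_n}{b_n}}{r^2}\Big)d\mu . \]
For $n\geqslant1$, the inequality $2\ps{a_n}{b_n}\leqslant|a_n|^2+|b_n|^2$ shows
that the numerator is at least
\[ \big(1+(n-1)^2\big)(|a_n|^2+|b_n|^2)-4\ps{a_n}{b_n}. \]
The positive functions $u$ and $v$ of \eqref{dV} satisfy
\[ \frac{(\rho^2ru')'}{\rho^2r}=2\rho^2u+\frac{u-2v}{r^2},\qquad
   \frac{(\rho^2rv')'}{\rho^2r}=\frac{v-2u}{r^2}. \]
The first equation comes from \eqref{profile} and its derivative, and the second
is immediate. Integration by parts gives
\[ \int|f'|^2d\mu=\int\Big(s^2\,|(f/s)'|^2
   -\frac{(\rho^2rs')'}{\rho^2r\,s}\,|f|^2\Big)d\mu \]
for $(f,s)=(a_n,u)$ and for $(f,s)=(b_n,v)$. Consequently
\begin{align}\label{squares}
 \cB_V(w,h)\geqslant{}&2\pi\int\big(|a_0'|^2+|b_0'|^2+2\rho^2a_0^2\big)d\mu
  +\pi\sum_{n\geqslant2}(n-1)^2\int\frac{|a_n|^2+|b_n|^2}{r^2}\,d\mu\notag\\
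 &+\pi\sum_{n\geqslant1}\int\Big(u^2\Big|\Big(\frac{a_n}{u}\Big)'\Big|^2
  +v^2\Big|\Big(\frac{b_n}{v}\Big)'\Big|^2
  +\frac{2uv}{r^2}\Big|\frac{a_n}{u}-\frac{b_n}{v}\Big|^2\Big)d\mu .
\end{align}

A general $(w,h)\in\cX$ is a limit of such pairs $(w_j,h_j)$. Adding constants to
the $h_j$ changes neither side of \eqref{squares}, and suitable constants make
them converge to $h$ in $H^1_\loc$. So \eqref{squares} holds on $\cX$ by Fatou's
lemma. If its right-hand side vanishes, then $a_0=0$, $b_0$ is constant,
$a_n=b_n=0$ for $n\geqslant2$, and $(a_1,b_1)=(zu,zv)$ for some $z\in\CC$. By
\eqref{dV}, this means that
$w+ihV=(\re z)\,\partial_1V-(\im z)\,\partial_2V+ib_0V$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Coercivity with four conditions}

\begin{proposition}\label{four}
There is $\kappa_1>0$ such that, for all small $c$ and all $\varphi\in H^1$,
\[ B_{Q_c}(\varphi)+\sum_{k=1}^4\ell_k(\varphi)^2
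   \geqslant\kappa_1\|\varphi\|_*^2 . \]
\end{proposition}

\begin{proof}
Both sides are quadratic forms invariant under $\varphi\mapsto\check\varphi$, so
they are additive over the even and odd parts in $x_1$. If the statement fails,
there are therefore $c_n\to0$ and $\varphi_n\in H^1$, all even or all odd, with
\begin{equation}\label{contra}
 \|\varphi_n\|_*^2=2,\qquad
 \limsup_{n\to\infty}\Big(B_{Q_{c_n}}(\varphi_n)
 +\sum_{k=1}^4\ell_k(\varphi_n)^2\Big)\leqslant0 .
\end{equation}
Let $(w_n,h_n)$ be the gauged pair of $\varphi_n$. By uniqueness it has the parity
of $\varphi_n$. Hence the half-plane $\{x_1>0\}$ carries one half of each of the
integrals $N(w_n,h_n)$ and $\int P_{Q_{c_n}}(w_n,h_n)$.

\medskip\noindent\emph{Step 1. Extraction of a limit.}
Let $\lambda_n$ be the mean of $h_n$ on $B(p_{c_n},R)$. The functions
$w_n(p_{c_n}+\cdot)$ are bounded in $H^1$. By Poincar\'e's inequality,
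\eqref{gauge} and interior elliptic estimates, the functions
$h_n(p_{c_n}+\cdot)-\lambda_n$ are bounded in $H^2_\loc$. Along a subsequence,
\[ w_n(p_{c_n}+\cdot)\to w\ \text{ weakly in $H^1$ and strongly in $L^2_\loc$},
   \qquad h_n(p_{c_n}+\cdot)-\lambda_n\to h\ \text{ strongly in $H^1_\loc$}. \]
For each $T$, the ball $B(p_{c_n},T)$ eventually lies in $\{x_1>0\}$. So
$(w,h)\in\cX$ and $N(w,h)\leqslant1$. By Lemma \ref{limits}(i), this pair is gauged
for $V$. Put $\varphi:=w+ihV$.

\medskip\noindent\emph{Step 2. The limit in \eqref{contra}.}
By strong convergence, the integral of $P_{Q_{c_n}}(w_n,h_n)$ over $B(p_{c_n},T)$
tends to that of $P_V(w,h)$ over $B(0,T)$. By Lemma \ref{limits}(ii), the rest of
the half-plane contributes at most $K/T+o(1)$ in absolute value. Letting
$T\to\infty$, and applying Lemma \ref{gaugelemma}(ii) first to $Q_{c_n}$ and then
to $V$, we obtain
\[ \tfrac12B_{Q_{c_n}}(\varphi_n)\to1-\int P_V(w,h)=1-N(w,h)+\cB_V(w,h). \]
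The $\ell_k(\varphi_n)$ converge by \eqref{parity} and Lemma \ref{orth}, since
$m_k(\varphi_n)=m_k(\varphi_n-i\lambda_nQ_{c_n})$. For either parity,
\eqref{contra} becomes
\[ \big(1-N(w,h)\big)+\cB_V(w,h)
  +2\sum_{j=1}^2\Big(\int_D\ps{\partial_jV}{\varphi}\Big)^2\leqslant0 . \]

\medskip\noindent\emph{Step 3. Contradiction.}
These three terms are nonnegative, so they all vanish. By Proposition
\ref{vortex}, $\varphi$ is a real combination of $\partial_1V$, $\partial_2V$ and
$iV$. Both $\varphi$ and $iV$ are orthogonal in $L^2(D)$ to the independent
functions $\partial_1V$ and $\partial_2V$, so $\varphi=i\lambda V$ with
$\lambda\in\R$. Then $(h-\lambda)V=iw\in L^2$, and hence $h-\lambda\in H^1$. Thus
$(w,h-\lambda)$ is the gauged pair of the zero function, and it vanishes by Lemma
\ref{gaugelemma}(i). This contradicts $N(w,h)=1$.
\end{proof}

\subsection{Coercivity with three conditions}

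\begin{proposition}\label{three}
There is $\kappa_2>0$ such that, for all small $c$ and all
$\varphi\in C_c^\infty(\R^2,\CC)$,
\[ \widetilde B(\varphi):=B_{Q_c}(\varphi)+\sum_{k=1}^3\ell_k(\varphi)^2
   \geqslant\kappa_2\,c^2\|\varphi\|_*^2 . \]
\end{proposition}

\begin{proof}
Write $Q=Q_c$ and $\Lambda_c^2:=\|\nabla Q\|_{L^2}^2+M_c$. Let $f\in H^1$ have the
gauged pair $(w,h)$. Lemma \ref{rot} and an integration by parts give
\begin{equation}\label{cross}
 \Big|\int\ps{L_QZ_4}{f}\Big|
 =c^2\Big|\int\ps{i\partial_1Q}{w}+\frac12\int(1-|Q|^2)\,\partial_1h\Big|
 \leqslant c^2\Lambda_c\|f\|_* .
\end{equation}

Set $t:=\ell_4(\varphi)/\ell_4(Z_4)$ and $f_n:=\varphi-t\chi_nZ_4$. We take $n$ so
large that $\chi_n=1$ near the support of $\varphi$ and on the discs
$B(\pm p_c,R)$. By Lemma \ref{orth}, $\ell_4(f_n)=0$ and
$\ell_k(f_n)=\ell_k(\varphi)$ for $k\leqslant3$. Hence
\[ \widetilde B(f_n)=\widetilde B(\varphi)-2t\int\ps{L_QZ_4}{\varphi}
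   +t^2B_Q(\chi_nZ_4). \]
Substitute $\varphi=f_n+t\chi_nZ_4$ in the middle term and apply Lemma \ref{rot}.
Then use Proposition \ref{four} and \eqref{cross}. As $n\to\infty$,
\begin{align*}
 \widetilde B(\varphi)
 &=\widetilde B(f_n)+2t\int\ps{L_QZ_4}{f_n}+t^2c^2M_c+o(1)\\
 &\geqslant\kappa_1\|f_n\|_*^2-2|t|\,c^2\Lambda_c\|f_n\|_*+t^2c^2M_c+o(1)
 \ \geqslant\ t^2c^2\Big(M_c-\frac{c^2\Lambda_c^2}{\kappa_1}\Big)+o(1).
\end{align*}
By Lemma \ref{limits}(iii), the last bracket is at least $M_c/2\geqslant1/K$ for
small $c$. Since $\ell_4(Z_4)$ is bounded, it follows that
$\ell_4(\varphi)^2\leqslant Kc^{-2}\widetilde B(\varphi)$. Proposition \ref{four},
applied now to $\varphi$, gives
$\kappa_1\|\varphi\|_*^2\leqslant(1+Kc^{-2})\widetilde B(\varphi)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\|\varphi\|_\cC\leqslant K\|\varphi\|_*$, Propositions \ref{four} and
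\ref{three} provide $\kappa>0$ such that, for small $c$,
\[ B_{Q_c}(\varphi)+\sum_{k=1}^4\ell_k(\varphi)^2
     \geqslant\kappa\|\varphi\|_\cC^2,\qquad
   B_{Q_c}(\varphi)+\sum_{k=1}^3\ell_k(\varphi)^2
     \geqslant\kappa\,c^2\|\varphi\|_\cC^2 \]
for every $\varphi\in C_c^\infty(\R^2,\CC)$. By Lemma \ref{density}, both
inequalities hold on all of $H_{Q_c}$. Under the orthogonality conditions they
are the two assertions of the theorem.
\end{proof}

\begin{remark}\label{sharp}
The order $c^2$ is optimal. For large $n$, the function $\chi_nZ_4$ satisfies the
first three conditions, and
$\|\chi_nZ_4\|_\cC^2\geqslant\int_{B(p_c,R)}\ps{Q_c}{Z_4}^2\geqslant1/K$. Since
$B_{Q_c}(\chi_nZ_4)\to c^2M_c$, it is enough to bound $M_c$. Testing \eqref{TW}
against $(1-|Q_c|^2)Q_c$ gives
\[ \int|Q_c|^2(1-|Q_c|^2)^2\leqslant
   K\sqrt{M_c}\,\big(\|\nabla Q_c\|_{L^4}^2+c\|\nabla Q_c\|_{L^2}\big)
   \leqslant K\sqrt{M_c}, \]
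by \eqref{close} and Lemma \ref{limits}(iii). As $|Q_c|\geqslant1/2$ outside a set
of bounded measure, the left-hand side is at least $M_c/2-K$. Hence
$M_c\leqslant K$.
\end{remark}

\end{document}
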